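\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\NN}{\mathcal N}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\tL}{\widetilde L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}

\title{Sharp spectral asymptotics and mixing\\ for hypoelliptic random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

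\begin{abstract}
We consider the random walk with step $h$ along the flows of $p$ vector fields on a compact manifold. The fields need not preserve a volume. Under H\"ormander's condition we obtain an explicit bound on the essential spectrum, which is optimal for analytic fields, and a Weyl law above this bound. The order of the counting function can jump at the multiples of $1/p$, and between two multiples it is given by the geometry of the subfamilies of a fixed size. We also show that the walk mixes in $O(h^{-2})$ steps if and only if the flows act transitively, with no condition on brackets.
\end{abstract}

\tableofcontents

\section{Introduction and Results}

This paper gives a sharp form of the theorem of Lebeau and Michel \cite{LM15} on the spectrum and the mixing of hypoelliptic random walks. It also removes their reversibility hypothesis and, for the mixing estimate, their bracket hypothesis. Our main tool is a decomposition of functions of the Markov operator into pieces indexed by the subfamilies of the vector fields. Each piece is localized in frequency for the sub-Laplacian of its own subfamily.

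Let $M$ be a closed connected manifold of dimension $m\geq1$, with a smooth positive probability measure $\mu$, and write $L^2=L^2(M,\mu)$. Let $X_1,\dots,X_p$ be smooth real vector fields. One step of the walk sends $x$ to $e^{tX_k}x$, where $k\in\N_p=\{1,\dots,p\}$ and $t\in[-h,h]$ are uniform. Its Markov operator is
\begin{equation}
T_h=\frac1p\sum_{k=1}^pT_{k,h},\qquad T_{k,h}f(x)=\frac1{2h}\int_{-h}^hf(e^{tX_k}x)\,dt .
\end{equation}
We write $t_h^n(x,dy)$ for the kernel of $T_h^n$, and $1-g(h)$ for the spectral radius of $T_h$ on $L^2$ modulo constants.

Call $S\subset\N_p$ \emph{generating} if the $X_k$, $k\in S$, and their iterated brackets span $T_xM$ at every $x$. The two hypotheses of \cite{LM15} are
\[
\text{(H)}\quad \N_p\text{ is generating},\qquad\qquad \text{(D)}\quad \operatorname{div}_\mu X_k=0\text{ for all }k .
\]
Under (H) and (D), Theorem 1.1 of \cite{LM15} provides unspecified constants $\delta_1,\delta_2,A>0$ with the following properties for small $h$. The spectrum of $T_h$ lies in $[-1+\delta_1,1]$ and is discrete in $[1-\delta_2,1]$. For $\lambda\leq\delta_2h^{-2}$ there are at most $C(1+\lambda)^A$ eigenvalues in $[1-h^2\lambda,1]$. Finally $g(h)\asymp h^2$ and $\|t_h^n(x,\cdot)-\mu\|_{TV}\leq Ce^{-ng(h)}$. Here $\asymp$ means that the ratio stays between two positive constants.

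Assume (H) and set
\begin{equation}
\kappa=\max\{|S|:\ S\text{ is not generating}\}\leq p-1 .
\end{equation}
For generating $S$, let $B_S(x,r)$ be the Carnot--Carath\'eodory ball of $(X_k)_{k\in S}$, and put
\begin{equation}
V_S(r)=\int_M\frac{d\mu(x)}{\mu(B_S(x,r))},\qquad V_q(r)=\max_{|S|\geq q}V_S(r)\quad(\kappa<q\leq p).
\end{equation}
The maximum is attained with $|S|=q$, because balls grow with $S$. Let
\[
\sigma(x)=\frac{\sin x}x,\qquad \sigma_*=\min\sigma=-0.217\ldots,\qquad I_j=\Big[\frac jp\sigma_*,\frac jp\Big].
\]
For a bounded operator $B$, let $N(B,E)$ be the number of its eigenvalues in $\{\Re z>E\}$, with algebraic multiplicity. We set $N(B,E)=\infty$ if this half-plane contains a spectral point which is not an isolated eigenvalue of finite multiplicity. The essential spectrum is the spectrum in the Calkin algebra.

\begin{thm}\label{thm1}
Assume (H).

i) For $h\in]0,1]$, the spectrum of $T_h$ is within distance $Ch$ of $I_p$, and its essential spectrum is within distance $Ch$ of $I_\kappa$. Under (D) they are contained in $I_p$ and $I_\kappa$, for every $h>0$.

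ii) Let $\kappa<q\leq p$ and $\frac{q-1}p<E<\frac qp$. Then for small $h$
\begin{equation}\label{stair}
N(T_h,E)\asymp V_q(h).
\end{equation}

iii) Let $0<\delta<1/p$. Uniformly for small $h$ and $0<\lambda\leq\delta h^{-2}$,
\begin{equation}\label{top}
N(T_h,1-h^2\lambda)\asymp V_p(\lambda^{-1/2}).
\end{equation}

iv) Suppose that $\kappa$ of the fields are tangent to a common nonempty submanifold of dimension $<m$, not necessarily closed. This is automatic if $M$ and the $X_k$ are real analytic, or if $\kappa\leq1$. Then the essential spectral radius of $T_h$ is at least $\kappa/p-Ch^2$, and for each $E<\kappa/p$ one has $N(T_h,E)=\infty$ for small $h$.
\end{thm}

Thus every $\delta_2<1-\kappa/p$ is admissible in the theorem of \cite{LM15}, and for analytic fields no $\delta_2>1-\kappa/p$ is. The jumps allowed by \eqref{stair} do occur. For the three standard left invariant fields on $SU(2)$, every pair is generating and has balls of volume $\asymp r^4$. Hence
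\[
N(T_h,E)\asymp h^{-3}\ \text{ for }\tfrac23<E<1,\qquad N(T_h,E)\asymp h^{-4}\ \text{ for }\tfrac13<E<\tfrac23,
\]
and $N(T_h,E)=\infty$ for $E<\frac13$.

We next give the leading term. Let $\mathcal D^l_S(x)$ be the span at $x$ of the brackets of length $\leq l$ of $(X_k)_{k\in S}$, with $\mathcal D^0_S=0$. A generating set $S$ is \emph{equiregular} if the dimensions of these spaces do not depend on $x$. In that case $V_S(h)\asymp h^{-Q_S}$, with $Q_S=\sum_{l\geq0}(m-\dim\mathcal D^l_S)$. The nilpotent approximation at $x$ is then a Carnot group, with left invariant fields $\widehat X_k$ and a Haar measure induced by $\mu$. Let $\widehat e_t$ be the heat kernel of $\sum_{k\in S}\widehat X_k^2$ issued from the identity. For Borel sets $F\subset\R$ put
\begin{equation}\label{dos}
\rho_{S,x}(F)=\lim_{t\downarrow0}\|1_F(\widehat T_{S,x})\widehat e_t\|_{L^2}^2,\qquad \widehat T_{S,x}=\frac1p\sum_{k\in S}\sigma(-i\widehat X_k).
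\end{equation}
The function $\widehat e_{t+t'}$ is an average of left translates of $\widehat e_t$, and left translations commute with $\widehat T_{S,x}$. So the limit is increasing and defines a measure.

\begin{thm}\label{thm2}
Assume (H). Let $\kappa<q\leq p$ and suppose that every $S$ with $|S|\geq q$ is equiregular. Let $Q=\max_{|S|\geq q}Q_S$, and let $\mathcal M_q$ be the set of maximal elements of $\{S:|S|\geq q,\ Q_S=Q\}$. Then for $f\in C_c(\C\setminus I_{q-1})$, with eigenvalues repeated according to multiplicity,
\begin{equation}
\lim_{h\to0}h^Q\sum_{z\in\Spec T_h}f(z)=\int f\,d\rho_q,\qquad \rho_q=\sum_{S\in\mathcal M_q}\int_M\rho_{S,x}\,d\mu(x).
\end{equation}
In particular $N(T_h,E)\sim\rho_q(]E,1])\,h^{-Q}$ for all but countably many $E\in]\frac{q-1}p,\frac qp[$, and the constant is finite and positive.
\end{thm}

Near $1$, the relevant operators are
\[
\Delta_h=\frac{1-T_h}{h^2},\qquad L=-\frac1{6p}\sum_{k=1}^pX_k^2 .
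\]
Under (H), $L$ has compact resolvent and $e^{-tL}$ has a smooth positive kernel. So $0$ is a simple eigenvalue and the other eigenvalues have positive real parts. Let $\nu$ be the smallest of these real parts, and $\mathfrak m$ the largest algebraic multiplicity of an eigenvalue with real part $\nu$.

\begin{thm}\label{thm3}
Assume (H).

i) For $a$ large, $(a+\Delta_h)^{-1}\to(a+L)^{-1}$ in norm as $h\to0$. Moreover $h^{-2}g(h)\to\nu$.

ii) Assume also (D). Let $0=\nu_0<\nu_1\leq\dots$ be the eigenvalues of $L$ with multiplicity, and let $\lambda_j(h)$, $j\geq0$, be the min-max values of $\Delta_h$. There are $c,C>0$ such that
\begin{equation}\label{twosided}
ch^2\leq\frac1{\lambda_j(h)}-\frac1{\nu_j}\leq Ch^2\qquad\text{for all }j\geq1\text{ and }h>0 .
\end{equation}
\end{thm}

By Theorem \ref{thm1}, $\lambda_j(h)$ is an eigenvalue whenever $h^2\lambda_j(h)<1-\kappa/p$. Theorem 1.2 of \cite{LM15} gives $\lambda_j(h)\to\nu_j$ for fixed $j$, without a rate.

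Our last result concerns mixing. The family is \emph{transitive} if any two points are joined by finitely many arcs of integral curves of the $\pm X_k$. This follows from (H), but it can hold when the bracket condition fails at every point. An example on $\mathbb T^3$ is given by $\partial_x$ and $a(x)\partial_y+b(x)\partial_z$, where $a,b\not\equiv0$ have disjoint supports.

\begin{thm}\label{thm4}
i) An arbitrary smooth family is transitive if and only if there are $C,c,h_0>0$ and probabilities $\mu_h$ such that
\begin{equation}\label{mix}
\sup_{x\in M}\|t_h^n(x,\cdot)-\mu_h\|_{TV}\leq Ce^{-cnh^2}\qquad\text{for all }n\geq0,\ h\in]0,h_0].
\end{equation}
If the family is transitive and satisfies (D), then $\mu_h=\mu$ and $g(h)\asymp h^2$.

ii) Under (H), the right side of \eqref{mix} can be replaced by $C(1+nh^2)^{\mathfrak m-1}e^{-ng(h)}$.
\end{thm}

These results have three limits. At the thresholds $E=q/p$ we only have the bounds that follow from monotonicity in $E$. The leading term is obtained only in the equiregular case. Finally, the hypothesis of Theorem \ref{thm1} iv) cannot be dropped for smooth fields (Example \ref{exflat}), and without it we have no formula for the essential spectral radius.

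For the ball walk on a Riemannian manifold, Weyl asymptotics were obtained in \cite{LM10} by pseudodifferential methods. For sub-Laplacians they go back to \cite{Me76,FP83}. Later work on subelliptic walks includes diffusion limits \cite{BNR17} and convergence to equilibrium for processes built from subunit curves \cite{Tr25}. At a fixed step size, controllability is a known route to ergodicity \cite{Sh17,AMM22}. Under bracket conditions, Rey \cite{Re24} proves total variation approximation of diffusions by discrete schemes.

Here is the plan. Section \ref{sec2} proves the basic estimate, Proposition \ref{word}, on products of averages along the flows. Section \ref{sec3} deduces eigenvalue counts for a self-adjoint version of $T_h$. Section \ref{sec4} compares its Dirichlet form with that of a sub-Laplacian. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Section \ref{sec5}, and Theorem \ref{thm4} in Section \ref{sec6}. The appendix contains a counting lemma for non self-adjoint perturbations.

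\section{Products of averages and the nilpotent Lie algebra}\label{sec2}

We assume (H) until the end of Section \ref{sec5}. Norms without index are $L^2$ norms or operator norms on $L^2$.

Let $U_k(t)f=f\circ e^{tX_k}$, let $J_{k,t}$ be the Jacobian of $e^{tX_k}$ with respect to $\mu$, and let $b_k=\frac12\operatorname{div}_\mu X_k$. The operators $J_{k,t}^{1/2}U_k(t)$ form a unitary group $e^{itD_k}$, and $D_k=-i(X_k+b_k)$ on smooth functions. Set
\[
A_{k,h}=\sigma(hD_k)=\frac1{2h}\int_{-h}^he^{itD_k}dt,\qquad A_S=\frac1p\sum_{k\in S}A_{k,h},\qquad A_h=A_{\N_p},\qquad \tD_h=\frac{1-A_h}{h^2}.
\]
These operators are self-adjoint, and $\Spec A_S\subset I_{|S|}$. Under (D) we have $A_h=T_h$.

\begin{lem}\label{pert}
For $h\leq1$, one has $\|T_{k,h}-A_{k,h}\|\leq Ch$, and $K_h=\Delta_h-\tD_h$ satisfies
\begin{equation}\label{rel}
\|K_hu\|\leq C\|(1+\tD_h)^{1/2}u\| .
\end{equation}
Moreover
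\begin{equation}\label{parab}
\Spec\Delta_h\subset\{\zeta:\ |\Im\zeta|^2\leq C(C+\Re\zeta)\}.
\end{equation}
\end{lem}

\begin{proof}
Since $J_{k,t}^{-1/2}=1-tb_k+O(t^2)$, we have in operator norm
\[
T_{k,h}=A_{k,h}-hb_k\theta(hD_k)+O(h^2),\qquad\theta(x)=\tfrac12\int_{-1}^1se^{isx}ds .
\]
As $|\theta|^2\leq C(1-\sigma)$, we get $\|\theta(hD_k)u\|\leq Ch\|\tD_h^{1/2}u\|$. This proves the first two claims. For a unit vector $u$ and $\tau=\langle\tD_hu,u\rangle\geq0$, \eqref{rel} gives $|\langle\Delta_hu,u\rangle-\tau|\leq C\sqrt{1+\tau}$. The spectrum lies in the closure of the numerical range, whence \eqref{parab}.
\end{proof}

For generating $S$, let $\Lambda_S=\sum_{k\in S}X_k^*X_k$. It is essentially self-adjoint on $C^\infty(M)$, with compact resolvent and smooth eigenfunctions. We use three classical estimates, due respectively to Rothschild--Stein \cite{RS76}, Nagel--Stein--Wainger \cite{NSW85} and Fefferman--Phong \cite{FP83}:
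\begin{gather}
\|X_ku\|+\|X_k^2u\|\leq C\|(1+\Lambda_S)u\|\qquad(k\in S),\label{RS}\\
V_S(r)\leq CV_S(2r)\qquad(r>0),\label{doubling}\\
\rank1_{[0,\lambda]}(\Lambda_S)\asymp V_S(\lambda^{-1/2})\qquad(\lambda>0).\label{FP}
\end{gather}
Put $\Pi_{S,R}=1_{[0,R]}(h^2\Lambda_S)$. For each fixed $R>0$, its rank is $\asymp V_S(h)$. We say that a bounded family of operators $(B_h)$ is \emph{$S$-localized} if
\[
\lim_{R\to\infty}\limsup_{h\to0}\|(1-\Pi_{S,R})B_h\|=0 .
\]
This property is stable under linear combinations, and under norm limits which are uniform in $h$.

\begin{prop}\label{word}
Let $S$ be generating, let $k_1,\dots,k_\ell$ be a sequence with $\{k_1,\dots,k_\ell\}=S$, and let $\varphi_1,\dots,\varphi_\ell$ be continuous functions on $\R$ tending to $0$ at infinity. Then
\[
W_h=\varphi_1(hD_{k_1})\cdots\varphi_\ell(hD_{k_\ell})
\]
is $S$-localized.
\end{prop}

This is a version, uniform in the scale, of the smoothing of Radon transforms proved by Christ, Nagel, Stein and Wainger \cite{CNSW99}, from whom we take the iteration in Step 1. The free nilpotent algebra is used as in \cite{RS76,LM15}.

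\begin{proof}
Choose $r$ such that the brackets of length $\leq r$ of $(X_k)_{k\in S}$ span $TM$. Let $\NN$ be the free nilpotent Lie algebra of step $r$ on generators $(Y_k)_{k\in S}$, and let $d=\dim\NN$. Fix a basis $(Y^\alpha)$ of $\NN$ made of iterated brackets and containing the $Y_k$. Let $|\alpha|$ be the length of $Y^\alpha$, and $X^\alpha$ the corresponding bracket of the $X_k$.

\medskip\noindent\textbf{Step 1: Reduction to long products.}
For a unit vector $u$ in the range of $1-\Pi_{S,R}$, Jensen's inequality gives
\[
\|W_h^*u\|^{2d}\leq\langle(W_hW_h^*)^du,u\rangle\leq\|(1-\Pi_{S,R})(W_hW_h^*)^d\| .
\]
We may therefore replace $W_h$ by $(W_hW_h^*)^d$, and assume that every element of $S^d$ is a subsequence of $(k_1,\dots,k_\ell)$. By uniform approximation, we may also assume that each $\varphi_i$ has its Fourier transform in $C_c^\infty$. Then for some $a\in C_c^\infty(\R^\ell)$
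\[
W_h=\int a(s)\,e^{ihs_1D_{k_1}}\cdots e^{ihs_\ell D_{k_\ell}}\,ds .
\]

\medskip\noindent\textbf{Step 2: The nilpotent group.}
The vectors
\[
y_i(s)=e^{s_1\operatorname{ad}Y_{k_1}}\cdots e^{s_{i-1}\operatorname{ad}Y_{k_{i-1}}}Y_{k_i}=\sum_\alpha y_{i\alpha}(s)Y^\alpha
\]
are the right trivialized partial derivatives of $s\mapsto\exp(s_1Y_{k_1})\cdots\exp(s_\ell Y_{k_\ell})$. We show that they span $\NN$ for some $s$, by Krener's argument \cite{Kr74}.

Suppose that a product of $i<d$ exponentials of generators parametrizes an $i$-dimensional submanifold near some value of the parameters. The left invariant fields $Y_k$ cannot all be tangent to it, since their brackets would be tangent too. Appending the exponential of a transverse one gives a map of rank $i+1$ at some point. By induction, some product of $d$ exponentials has rank $d$ somewhere. It occurs as a subsequence of our product, and we set the other variables equal to zero.

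The $y_{i\alpha}$ are polynomials. Hence the open set $\Omega$ on which the $y_i(s)$ span $\NN$ has full measure.

\medskip\noindent\textbf{Step 3: Integration by parts.}
Given $\eps>0$, choose $a'\in C_c^\infty(\Omega)$ with $\|a-a'\|_{L^1}\leq\eps$. Set
\[
U(s)=U_{k_1}(hs_1)\cdots U_{k_\ell}(hs_\ell),\qquad W'_h=\int a'(s)U(s)\,ds .
\]
Then $\|W_h-W_h'\|\leq\eps+C_\eps h$. We have
\begin{equation}\label{dU}
\partial_{s_i}U(s)=Z_iU(s),
\end{equation}
where the vector field $Z_i$ is the conjugate of $hX_{k_i}$ by $U_{k_1}(hs_1)\cdots U_{k_{i-1}}(hs_{i-1})$.

The Taylor series of $U_k(t)ZU_k(-t)$ is $e^{t\operatorname{ad}X_k}Z$, and $\NN$ is free up to step $r$. So the Taylor polynomial of $Z_i$ of order $r$ in $h$ is $\sum_\alpha y_{i\alpha}(s)h^{|\alpha|}X^\alpha$. Writing the remainder in terms of the spanning family $(X^\alpha)$, we get
\[
Z_i=\sum_\alpha\big(y_{i\alpha}(s)+h^{r+1-|\alpha|}z_{i\alpha}(s,h,x)\big)\,h^{|\alpha|}X^\alpha ,
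\]
with $z_{i\alpha}$ smooth up to $h=0$. For $s$ near $\operatorname{supp}a'$ and $h$ small, the matrix in parentheses has rank $d$, and so has a smooth left inverse. Thus for $k\in S$ we have $hX_k=\sum_ic_{ki}(s,h,x)Z_i$, with $c_{ki}$ smooth up to $h=0$. By \eqref{dU},
\[
hX_kW_h'f=-\sum_i\int\partial_{s_i}(a'c_{ki})\,U(s)f\,ds ,
\]
so $\|hX_kW'_h\|\leq C_\eps$. Since $\|(1-\Pi_{S,R})u\|^2\leq R^{-1}\sum_{k\in S}\|hX_ku\|^2$, we obtain
\[
\limsup_{h\to0}\|(1-\Pi_{S,R})W_h\|\leq\eps+C_\eps R^{-1/2}.
\]
Let $R\to\infty$, and then $\eps\to0$.
\end{proof}

\section{Bounds on the number of eigenvalues}\label{sec3}

For $f\in C(\R)$ and $S\subset\N_p$, define
\begin{equation}
f_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}f(A_{S'}).
\end{equation}

\begin{lem}\label{mobius}
If $S$ is generating, then $f_S$ is $S$-localized. If $f$ vanishes on $I_{q-1}$, then for every $S$
\begin{equation}\label{decomp}
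f(A_S)=\sum_{S'\subset S,\ |S'|\geq q}f_{S'} .
\end{equation}
\end{lem}

\begin{proof}
For $f(x)=x^\ell$, inclusion-exclusion shows that $f_S$ is the sum of the products $p^{-\ell}A_{k_1,h}\cdots A_{k_\ell,h}$ with $\{k_1,\dots,k_\ell\}=S$. The first claim follows from Proposition \ref{word} and polynomial approximation on $[-1,1]$. M\"obius inversion gives $f(A_S)=\sum_{S'\subset S}f_{S'}$. The terms with $|S'|<q$ vanish, because they only involve operators with spectrum in $I_{q-1}$.
\end{proof}

\begin{prop}\label{count}
Let $\kappa<q\leq p$.

i) If $F\subset\R$ is closed and disjoint from $I_{q-1}$, then $\rank1_F(A_S)\leq CV_q(h)$ for all $S$ and small $h$.

ii) If $E<q/p$, then $N(A_h,E)\geq cV_q(h)$ for small $h$.
\end{prop}

\begin{proof}
i) Take $f$ continuous, equal to $1$ on $F$ and to $0$ on $I_{q-1}$. Every $S'$ in \eqref{decomp} is generating. So for a large fixed $R$ and small $h$, the operator
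\[
G=\sum_{S'\subset S,\ |S'|\geq q}\Pi_{S',R}f_{S'}
\]
satisfies $\|f(A_S)-G\|\leq1/2$. It is therefore injective on the range of $1_F(A_S)$, and its rank is at most $CV_q(h)$.

ii) Fix $\eps>0$ with $E<q/p-(p+1)\eps$. Let $|S|\geq q$, and let $W$ be the product of the $A_{k,h}$, $k\in S$, in some order. Proposition \ref{word}, applied to adjoints, gives $R$ such that for small $h$
\[
\|A_{j,h}W(1-\Pi_{S\cup\{j\},R})\|\leq\eps\qquad(j\notin S).
\]
Let $u$ be a unit vector in the range of $\Pi_{S,\eps^2}$ such that $\Pi_{S\cup\{j\},R}u=0$ for all $j\notin S$. For $k\in S$, the bound $|1-\sigma(x)|\leq|x|/2$ gives
\[
\|u-A_{k,h}u\|\leq(\eps+Ch)/2\leq\eps .
\]
Hence $\|u-Wu\|\leq p\eps$, and $\|A_{j,h}u\|\leq(p+1)\eps$ for $j\notin S$. It follows that $\langle A_hu,u\rangle\geq|S|/p-(p+1)\eps>E$. By the min-max principle,
\[
N(A_h,E)\geq\rank\Pi_{S,\eps^2}-\sum_{j\notin S}\rank\Pi_{S\cup\{j\},R}.
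\]
Therefore $V_S(h)\leq CN(A_h,E)+C\sum_{j\notin S}V_{S\cup\{j\}}(h)$. The last sum is empty for $S=\N_p$. Descending induction on $|S|$ gives $V_S(h)\leq CN(A_h,E)$ whenever $|S|\geq q$.
\end{proof}

\begin{cor}\label{ess}
For every $h>0$, the essential spectrum of $A_h$ is contained in $I_\kappa$.
\end{cor}

\begin{proof}
The proof of Proposition \ref{count} i) only uses that $\sigma$ is continuous, tends to $0$ at infinity and takes values in $[\sigma_*,1]$. So it applies to $\varphi(x)=(1+x^2)^{-1}$. Fix $h,\eta>0$. For $h'$ small enough, $G=\frac1p\sum_k\varphi(h'D_k)$ has its essential spectrum in $[0,\kappa/p+\eta]$. For $h'$ small we also have
\[
\sigma_*\varphi(h'x)-\eta\leq\sigma(hx)\leq\varphi(h'x)+\eta\qquad(x\in\R).
\]
Indeed $|\sigma(hx)|\leq\eta$ outside a compact set, and on that set $\varphi(h'x)\to1$ uniformly. Hence $\sigma_*G-\eta\leq A_h\leq G+\eta$. Pass to the Calkin algebra and let $\eta\to0$.
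\end{proof}

\section{Comparison of Dirichlet forms}\label{sec4}

Let $\tL=\frac1{6p}\sum_kD_k^2\geq0$. Since $D_k^2=X_k^*X_k-X_k(b_k)-b_k^2$, it differs from $\Lambda_{\N_p}/6p$ by a smooth function. Under (D) it equals $L$.

The function $(1-\sigma(x))^{-1}-6x^{-2}$ is positive and continuous for $x\neq0$. It tends to $3/10$ at $0$ and to $1$ at infinity. So there are $c_1,c_2>0$ such that $\phi_h(x)=h^{-2}(1-\sigma(hx))$ satisfies
\begin{equation}\label{scalar}
\frac6{x^2}+c_1h^2\leq\frac1{\phi_h(x)}\leq\frac6{x^2}+c_2h^2 .
\end{equation}
Note that $\tD_h=\frac1p\sum_k\phi_h(D_k)$.

\begin{prop}\label{dirichlet}
For each $a>0$ there is $C$ such that for all $h>0$
\begin{equation}\label{resolv}
0\leq(a+\tD_h)^{-1}-(a+\tL)^{-1}\leq Ch^2 .
\end{equation}
Under (D), one also has $\Delta_h\geq L(1+Ch^2L)^{-1}$.
\end{prop}

\begin{proof}
The left inequality follows from $\tD_h\leq\tL$. Let $u\in C^\infty(M)$ and $v\in L^2$. By \eqref{scalar}, $(x^2/6)^2\leq\phi_h(x)(x^2/6+c_2h^2x^4)$. The spectral theorem for $D_k$ then gives
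\[
|\langle\tfrac16D_k^2u,v\rangle|^2\leq\langle\phi_h(D_k)v,v\rangle\,\big(\tfrac16\|D_ku\|^2+c_2h^2\|D_k^2u\|^2\big).
\]
Put $f=(a+\tL)u$. Summing over $k$ with the Cauchy--Schwarz inequality, we get
\[
|\langle f,v\rangle|^2\leq\langle(a+\tD_h)v,v\rangle\Big(\langle f,u\rangle+c_2h^2\sum_k\|D_k^2u\|^2\Big).
\]
By \eqref{RS}, the last factor is at most $\langle Bf,f\rangle$, where $B=(a+\tL)^{-1}+Ch^2$. The resulting inequality extends to all $f\in L^2$ by density. Taking $f=B^{-1}v$ yields $B^{-1}\leq a+\tD_h$, which is the right inequality of \eqref{resolv}.

Under (D), $L$ is invertible on the orthogonal complement of the constants, and the same proof applies there with $a=0$.
\end{proof}

\section{Proof of theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec5}

\subsection{Proof of theorem \ref{thm1}}

The operator $A_h$ is self-adjoint and $\|T_h-A_h\|\leq Ch$. So i) follows from $\Spec A_h\subset I_p$ and Corollary \ref{ess}. Part ii) follows from Proposition \ref{count} and Lemma \ref{nsa}, applied along any sequence $h\to0$ with $\frac{q-1}p<a<a'=E<a''<\frac qp$.

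\medskip
For iii), take a sequence of pairs $(h,\lambda)$ with $h\to0$ and $0<\lambda\leq\delta h^{-2}$. It is enough to prove \eqref{top} along a subsequence, so there are three cases.

If $h^2\lambda$ has a positive limit, we use ii) with $q=p$, monotonicity in $E$, and \eqref{doubling}.

Suppose that $\lambda\to\infty$ and $h^2\lambda\to0$. By \eqref{resolv} and the min-max principle, eventually
\[
\rank1_{[0,\lambda[}(\tL)\leq\rank1_{[0,\lambda[}(\tD_h)\leq\rank1_{[0,4\lambda]}(\tL).
\]
The same holds for any fixed multiple of $\lambda$. Let $G=\lambda(\lambda+\tD_h)^{-1}$. By \eqref{doubling} and \eqref{FP}, $N(G,E)\asymp V_p(\lambda^{-1/2})$ for each fixed $E\in]0,1[$. By \eqref{rel},
\begin{equation}\label{neumann}
\|K_h(\lambda+\tD_h)^{-1}\|\leq C\lambda^{-1/2}\qquad(\lambda\geq1).
\end{equation}
So $G'=\lambda(\lambda+\Delta_h)^{-1}$ exists and $\|G'-G\|\to0$. Lemma \ref{nsa} gives $N(G',E)\asymp V_p(\lambda^{-1/2})$.

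If $\zeta\in\Spec\Delta_h$ and $\Re\zeta<\lambda$, then $\zeta/\lambda$ is within $O(\lambda^{-1/2})$ of $[0,1]$, by \eqref{parab}. Conversely, $\Re\frac\lambda{\lambda+\zeta}>\frac35$ implies $\Re\zeta<\lambda$. Thus
\[
N(G',\tfrac35)\leq N(T_h,1-h^2\lambda)\leq N(G',\tfrac25),
\]
which settles the second case.

Finally, suppose that $\lambda$ is bounded. Then $V_p(\lambda^{-1/2})\asymp1$, and $N(T_h,1-h^2\lambda)\geq1$ because $T_h1=1$. If this number tended to infinity, then replacing $\lambda$ by a sequence tending to infinity slowly enough would contradict the second case.

\medskip
For iv), let $|S|=\kappa$ and let the $X_k$, $k\in S$, be tangent to $\{z=0\}$ in local coordinates $(y,z)$. For analytic fields such a submanifold exists by Nagano's theorem \cite{Na66}: through each point passes an integral manifold of the Lie algebra that the fields generate. If $\kappa=1$ we use an integral curve or a zero of a non-generating field, and if $\kappa=0$ a point.

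Take $0\leq\chi\in C_c^\infty$, $\chi\not\equiv0$, and let $u_\eps=c_\eps\chi(y,z/\eps)\geq0$ be normalized in $L^2$. Then $u_\eps\to0$ weakly as $\eps\to0$. For $k\in S$ the $z$-components of $X_k$ are $O(|z|)$, so $\|D_ku_\eps\|\leq C$. All the $A_{j,h}$ preserve positivity, and $\sigma(x)\geq1-x^2/6$. Hence
\[
\langle A_hu_\eps,u_\eps\rangle\geq\langle A_Su_\eps,u_\eps\rangle\geq\max(0,\kappa/p-Ch^2).
\]
Let $\Phi$ be the random diffeomorphism given by $n$ steps of the walk, and $J$ its Jacobian. By the chain rule and the symmetry of $[-h,h]$,
\[
T_h^nu=\E[u\circ\Phi],\qquad A_h^nu=\E[J^{1/2}u\circ\Phi],\qquad(T_h^*)^nu=\E[J\,u\circ\Phi].
\]
For even $n$ and a unit vector $u\geq0$, the Jensen and Cauchy--Schwarz inequalities give
\[
\langle A_hu,u\rangle^n\leq\langle A_h^nu,u\rangle\leq\langle T_h^nu,u\rangle^{1/2}\langle(T_h^*)^nu,u\rangle^{1/2}=\langle T_h^nu,u\rangle .
\]
Take $u=u_\eps$ and let $\eps\to0$. The essential norm of $T_h^n$ is then at least $\max(0,\kappa/p-Ch^2)^n$, which bounds the essential spectral radius from below. Together with i) and $|\sigma_*|<1$, this shows that the essential spectrum contains a point within $O(h)$ of $\kappa/p$. \qed

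\begin{exa}\label{exflat}
On $\mathbb T^2$ take $\partial_x$, $\partial_x+a'(x)\partial_y$ and $\partial_y$, where $a$ has finitely many critical points and $a'$ is flat at one of them. Then $\kappa=2$. On the Fourier mode $e^{iny}$,
\[
3T_h=B+B_n+\sigma(hn),\qquad B=\sigma(-ih\partial_x),\qquad B_n=e^{-ina}Be^{ina}.
\]
The operator $B$ is compact of norm $1$, and $e^{ina}\to0$ weakly as $|n|\to\infty$. Hence $\|BB_n\|\to0$. So $\limsup_n\|B+B_n\|^l\leq2$ for every $l$, that is $\limsup_n\|B+B_n\|\leq1$. The essential spectral radius is therefore $1/3$, and not $\kappa/p=2/3$.
\end{exa}

\subsection{Proof of theorem \ref{thm2}}

The spectrum of $T_h$ is within $Ch$ of $\R$. By Proposition \ref{count} i) and Lemma \ref{nsa}, applied to $\pm A_h$ and $\pm T_h$, it suffices to find the limit of $h^Q\Tr f(A_h)$ for $0\leq f\in C_c(\R\setminus I_{q-1})$. By the same proposition, all the operators $f(A_S)$ and $f_S$ have rank $O(h^{-Q})$.

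\medskip\noindent\textbf{Step 1: Reduction to maximal subfamilies.}
If $|S|\geq q$ and $S\subset S'$, then $Q_{S'}\leq Q_S$. Equality holds exactly when $\mathcal D^1_S=\mathcal D^1_{S'}$, that is, when the fields of $S'$ are smooth combinations of those of $S$. So a set $S$ with $|S|\geq q$ and $Q_S=Q$ lies in exactly one element of $\mathcal M_q$, namely $\{j:X_j\text{ is a section of }\mathcal D^1_S\}$. Conversely, a subset $S$ of an element of $\mathcal M_q$ has $Q_S=Q$ as soon as $|S|\geq q$. Thus \eqref{decomp} gives
\[
f(A_h)=\sum_{S\in\mathcal M_q}f(A_S)+\sum_{|S|\geq q,\ Q_S<Q}f_S .
\]
In the second sum, $|\Tr f_S|\leq C\rank\Pi_{S,R}+Ch^{-Q}\|(1-\Pi_{S,R})f_S\|$. Letting $h\to0$ and then $R\to\infty$, we see that $h^Q\Tr f_S\to0$.

\medskip\noindent\textbf{Step 2: Insertion of a heat operator.}
Let $S\in\mathcal M_q$. For $S'\subset S$ with $|S'|\geq q$, we have $\Lambda_S\leq C\Lambda_{S'}$ as forms. Since $(1-e^{-y})^2\leq y$ for $y\geq0$, this gives $\|(1-e^{-th^2\Lambda_S})\Pi_{S',R}\|^2\leq CtR$. By Lemma \ref{mobius} and the bound on ranks,
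\begin{equation}\label{insert}
\lim_{t\to0}\limsup_{h\to0}h^Q\big|\Tr\big((1-e^{-th^2\Lambda_S})f(A_S)\big)\big|=0 .
\end{equation}

\medskip\noindent\textbf{Step 3: The nilpotent limit.}
Let $e(t,x,y)$ be the kernel of $e^{-t\Lambda_S}$. In privileged coordinates at $x$, with dilations $\delta_h$, we have $h\delta_h^*X_k\to\widehat X_k$ in $C^\infty$. Theorem A of \cite{CHT21} states that $h^Qe(h^2t,\delta_hy,0)\to\widehat e_t(y)$ locally uniformly in $y$, and also in $x$ in the equiregular case. In particular $e(t,x,x)\leq Ct^{-Q/2}$ for $t\leq1$. The same bound holds off the diagonal, by Cauchy--Schwarz.

For $W=T_{k_1,h}\cdots T_{k_\ell,h}$ with all $k_i\in S$,
\[
\Tr(We^{-th^2\Lambda_S})=2^{-\ell}\int_M\int_{[-1,1]^\ell}e\big(h^2t,e^{hs_\ell X_{k_\ell}}\cdots e^{hs_1X_{k_1}}x,x\big)\,ds\,d\mu(x).
\]
By dominated convergence, $h^Q$ times this trace tends to $\int_M(\widehat W\widehat e_t)(0)\,d\mu$, where $\widehat W$ is the same product on the nilpotent group at $x$. The operator $\widehat W$ is an average of right translations, and $\int\widehat e_{t/2}(y\gamma)\widehat e_{t/2}(y)\,dy=\widehat e_t(\gamma)$. So $(\widehat W\widehat e_t)(0)=\langle\widehat W\widehat e_{t/2},\widehat e_{t/2}\rangle$.

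For fixed $t$, $h^Q\Tr e^{-th^2\Lambda_S}$ is bounded. We may therefore replace $T_{k,h}$ by $A_{k,h}$ and approximate $f$ by polynomials. This gives
\[
\lim_{h\to0}h^Q\Tr\big(f(A_S)e^{-th^2\Lambda_S}\big)=\int_M\langle f(\widehat T_{S,x})\widehat e_{t/2},\widehat e_{t/2}\rangle\,d\mu(x).
\]
Now let $t\to0$, using \eqref{insert} and monotone convergence in \eqref{dos}. This proves the first assertion. The second follows at each $E$ which is not an atom of $\rho_q$, and the constant is finite and positive by \eqref{stair}. \qed

\subsection{Proof of theorem \ref{thm3}}

i) Let $G_h=(a+\tD_h)^{-1}$ and $G=(a+\tL)^{-1}$. By \eqref{neumann} we can fix $a\geq1$ such that $\|K_hG_h\|\leq1/2$. Both $G$ and $G_h-G$ lie between $0$ and $G_h$, and $\|K_hG_hK_h^*\|\leq C$ by \eqref{rel}. Hence
\[
\|K_hG^{1/2}\|+\|K_h(G_h-G)^{1/2}\|\leq C .
\]
With \eqref{resolv}, this gives $\|K_h(G_h-G)\|\leq Ch$.

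Put $K=L-\tL$. Taylor's formula shows that $K_hu\to Ku$ for smooth $u$, so $K_hG^{1/2}\to KG^{1/2}$ strongly. As $G^{1/2}$ is compact, $K_hG\to KG$ in norm. Therefore, in norm,
\[
(a+\Delta_h)^{-1}=G_h(1+K_hG_h)^{-1}\longrightarrow G(1+KG)^{-1}=(a+L)^{-1}.
\]
It follows that on bounded sets the spectrum of $\Delta_h$ converges to that of $L$, with algebraic multiplicities. In particular $1$ is a simple isolated eigenvalue of $T_h$ for small $h$. By \eqref{top} and \eqref{parab}, $L$ has infinitely many eigenvalues and their real parts tend to $+\infty$.

Let $z=1-h^2\zeta\in\Spec T_h$ and $y=h^2\Re\zeta$. For small $h$, Theorem \ref{thm1} i) gives $y\leq3/2$. Fix $R>1+6\nu$. If $\Re\zeta\geq R$, then by \eqref{parab}
\[
|z|^2\leq(1-y)^2+Ch^2y\leq1-y/3\leq1-Rh^2/3 .
\]
Otherwise $\zeta$ is bounded and $|z|=1-h^2\Re\zeta+O(h^4)$. Hence $h^{-2}g(h)\to\nu$.

\medskip
ii) Proposition \ref{dirichlet} and the min-max principle give $\lambda_j(h)\geq\nu_j/(1+Ch^2\nu_j)$. In the other direction, \eqref{scalar} says that $\phi_h(x)\leq\psi(x^2/6)$, where $\psi(y)=y/(1+c_1h^2y)$ is concave and increasing. Let $u$ be a smooth unit vector. Jensen's inequality, applied to the average over $k$ of the spectral measures of $D_k$ at $u$, gives $\langle\Delta_hu,u\rangle\leq\psi(\langle Lu,u\rangle)$. Testing on the span of the first $j+1$ eigenfunctions of $L$ yields $\lambda_j(h)\leq\psi(\nu_j)$. These two bounds are \eqref{twosided}. \qed

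\section{Convergence to equilibrium}\label{sec6}

In this section the fields are arbitrary. Fix $t_0>0$, and put $n_h=\lfloor t_0h^{-2}\rfloor$ and $P_h=T_h^{n_h}$. Let $(k_i,s_i)$ be independent and uniform in $\N_p\times[-1,1]$, and set
\[
\Phi_i=e^{hs_iX_{k_i}}\circ\dots\circ e^{hs_1X_{k_1}},\qquad v_i=\Phi_{i-1}^*X_{k_i}.
\]
Fix $x_0\in M$ and a small coordinate ball $\mathcal U$ around it. For $x\in\mathcal U$ we regard $v_i(x)$ as a vector of $\R^m$, and define
\[
\Gamma_h(x)=h^2\sum_{i\leq n_h}(1-s_i^2)\,v_i(x)v_i(x)^T .
\]
Let $0\leq\chi\leq1$ be a smooth function with compact support in the positive definite matrices. For $f\in C(M)$ put
\[
R_hf(x)=\E\big[\chi(\Gamma_h(x))f(\Phi_{n_h}x)\big].
\]
If $f\geq0$, then $0\leq R_hf\leq P_hf$. The next lemma is a discrete Malliavin integration by parts, of the kind used in \cite{BR16,Re24}. Because of the cutoff $\chi$, it needs no bracket condition.

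\begin{lem}\label{lip}
For $h\leq1$, the function $R_hf$ is Lipschitz on $\mathcal U$ with constant $C_\chi\|f\|_\infty$.
\end{lem}

\begin{proof}
We first show that $w_i=|v_i(x)|+|dv_i(x)|$ satisfies
\begin{equation}\label{mom}
\E w_i^4\leq C\qquad(i\leq n_h,\ x\in\mathcal U).
\end{equation}
Diffeomorphisms act linearly on the dual of the bundle of $1$-jets of vector fields, by $(\Phi\cdot\omega)(j^1_{\Phi x}X)=\omega(j^1_x\Phi^*X)$. Fix a Euclidean norm on this dual bundle. For $|t|\leq1$, the second derivative of $|e^{tX_k}\cdot\omega|^4$ is $O(|\omega|^4)$. The first order term has mean zero on $[-h,h]$. So $\E|\Phi_i\cdot\omega|^4\leq(1+Ch^2)^i|\omega|^4$, which gives \eqref{mom}.

We may assume that $f$ is smooth. Let $F=f\circ\Phi_{n_h}$. As in \eqref{dU}, $\partial_{s_i}F=hv_iF$. Moreover $\partial_{s_i}v_j=h[v_i,v_j]$ for $j>i$, and $\partial_{s_i}v_j=0$ for $j\leq i$. Hence
\begin{equation}\label{dGamma}
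|\partial_x\Gamma_h|\leq Ch^2\sum_jw_j^2,\qquad|\partial_{s_i}\Gamma_h|\leq Ch^2w_i^2+Ch^3w_i\sum_jw_j^2 .
\end{equation}
Let $\xi\in\R^m$ be a unit vector. The term $\E[F\,\partial_\xi(\chi(\Gamma_h))]$ in $\partial_\xi R_hf$ is $O(\|f\|_\infty)$, by \eqref{mom} and \eqref{dGamma}.

For the other term, put $G(\Gamma)=\chi(\Gamma)\Gamma^{-1}\xi$. This function is smooth with compact support. Since $\chi(\Gamma_h)\xi=\Gamma_hG(\Gamma_h)$,
\[
\chi(\Gamma_h)\partial_\xi F=h\sum_i(1-s_i^2)\big(v_i\cdot G(\Gamma_h)\big)\partial_{s_i}F .
\]
We integrate by parts in each $s_i$. There are no boundary terms, so
\[
|\E[\chi(\Gamma_h)\partial_\xi F]|\leq C_\chi\|f\|_\infty\,\E\Big[\Big|h\sum_is_iv_i\Big|+h\sum_iw_i|\partial_{s_i}\Gamma_h|\Big].
\]
The $s_iv_i$ are martingale differences, so the first sum has second moment $O(h^2n_h)=O(1)$. The second sum has mean $O(h^3n_h+h^4n_h^2)=O(1)$.
\end{proof}

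Let $\Psi_t$ be the stochastic flow of $dx=(3p)^{-1/2}\sum_kX_k(x)\circ dB^k$, whose generator is $-L$. Put
\[
Pf=\E[f\circ\Psi_{t_0}],\qquad\Gamma=\frac2{3p}\sum_k\int_0^{t_0}(\Psi_t^*X_k)(x_0)\,(\Psi_t^*X_k)(x_0)^T\,dt .
\]

\begin{lem}\label{limit}
As $h\to0$, $P_hf\to Pf$ uniformly for $f\in C(M)$, and $\Gamma_h(x_0)\to\Gamma$ in law. If the family is transitive, then $\Gamma$ is invertible with positive probability, and $P\psi>0$ on $M$ for every continuous $\psi\geq0$, $\psi\not\equiv0$. Under (H), $\Gamma$ is almost surely invertible.
\end{lem}

\begin{proof}
The point $\Phi_ix_0$, the frame $d\Phi_i(x_0)$ and the $i$-th partial sum of $\Gamma_h(x_0)$ form a Markov chain, whose steps are locally $O(h)$. We have $\E s_i=0$ and $\E s_i^2=1/3$. By Taylor's formula, its rescaled generator converges locally uniformly, on test functions, to the generator of the corresponding process for $\Psi_t$. That process solves a non-explosive equation with smooth coefficients. Convergence in law follows from the diffusion approximation theorem \cite[Section 11.2]{SV79}, after embedding in a Euclidean space. The theorem allows convergent sequences of starting points, which gives the uniform convergence of $P_hf$.

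Suppose that the family is transitive, and let $\mathcal G$ be the group generated by the flows. Sussmann's orbit theorem \cite{Su73} says that the $(\gamma^*X_k)(x_0)$, $\gamma\in\mathcal G$, span the tangent space of the orbit, which is $T_{x_0}M$. Choose a basis $(\gamma_l^*X_{j_l})(x_0)$, $1\leq l\leq m$. Since $\gamma_{l+1}\gamma_l^{-1}\in\mathcal G$, there is a piecewise constant control $u$ such that the flow of $\sum_ku_k(t)X_k$ equals $\gamma_l$ at time $t_l=lt_0/m$.

By the support theorem \cite{SV72}, a diffusion stays uniformly close to any given controlled trajectory with positive probability. Apply this on the frame bundle. With positive probability the vectors $(\Psi_{t_l}^*X_{j_l})(x_0)$ form a basis, and then $\Gamma$ is invertible by continuity in $t$. The support theorem on $M$ gives $P\psi>0$.

The last assertion is the classical invertibility of the reduced Malliavin matrix under H\"ormander's condition \cite{Bi81}.
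\end{proof}

\subsection{Proof of theorem \ref{thm4} i)}

The measure $t_h^n(x,\cdot)$ is carried by the orbit of $x$, which is a Borel set. So \eqref{mix} implies that there is only one orbit.

Assume transitivity. By Lemma \ref{limit}, we can choose $\chi$ and $\theta>0$ such that $R_h1(x_0)\geq\theta$ for small $h$. Put $\eps=\theta/4$. By Lemma \ref{lip}, there is a neighborhood $\mathcal U'$ of $x_0$, independent of $h$, such that
\begin{equation}\label{near}
|R_hf(x)-R_hf(x_0)|\leq\eps\|f\|_\infty\qquad(x\in\mathcal U').
\end{equation}
Take $\psi\in C_c(\mathcal U')$ with $0\leq\psi\leq1$ and $\psi\not\equiv0$. By Lemma \ref{limit}, $P_h\psi\geq c_0>0$ on $M$ for small $h$.

For continuous $0\leq f\leq1$ we have $P_hf\geq(R_hf(x_0)-\eps)_+\psi$, and so $P_h^2f\geq c_0(R_hf(x_0)-\eps)$ on $M$. Adding the same inequality for $1-f$, we get
\[
\sup P_h^2f-\inf P_h^2f\leq1-c_0(\theta-2\eps)=1-c_0\theta/2 .
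\]
Thus $2n_h$ steps of the walk contract the total variation distance between probabilities by the factor $1-c_0\theta/2$. This gives a unique invariant probability $\mu_h$, and \eqref{mix}.

Under (D), $\mu$ is invariant and $T_h$ is symmetric. So \eqref{mix} bounds $f\mapsto T_h^nf-\int f\,d\mu$ on $L^\infty$ and on $L^1$, hence on $L^2$. Therefore $1-g(h)\leq e^{-ch^2}$. Testing on a fixed smooth function of mean zero gives $g(h)\leq Ch^2$. \qed

\subsection{Proof of theorem \ref{thm4} ii)}

Choose $t_0$ such that $\zeta\mapsto e^{-t_0\zeta}$ is injective on the eigenvalues of $L$ with real part $\nu$, and call the images $z_l$.

Given $x_0$ and $\eps>0$, Lemma \ref{limit} now allows us to choose $\chi$ with $R_h1(x_0)\geq1-\eps$ for small $h$. We have $|P_hf-R_hf|\leq(1-R_h1)\|f\|_\infty$. With \eqref{near}, this gives $|P_hf(x)-P_hf(x_0)|\leq4\eps\|f\|_\infty$ on a fixed neighborhood of $x_0$. By Ascoli's theorem,
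\begin{equation}\label{cpt}
h_i\to0,\quad\sup_i\|f_i\|_\infty<\infty\quad\Longrightarrow\quad(P_{h_i}f_i)\text{ is relatively compact in }C(M).
\end{equation}

We work on the space $\mathcal C$ of complex continuous functions modulo constants. There $\|P_h\|\leq1$, $P_h\to P$ strongly, and $P$ is compact. The eigenvalues of $P$ of largest modulus are the $z_l$, and their multiplicities are at most $\mathfrak m$. Choose $r<e^{-t_0\nu}$ such that the rest of $\Spec P$ lies in $|z|<r$. Let $\mathcal Z$ be the annulus $r\leq|z|\leq2$, with small open discs around the $z_l$ removed.

For small $h$, $z-P_h$ is bounded below uniformly for $z\in\mathcal Z$. Otherwise \eqref{cpt} would produce an eigenvector of $P$ with eigenvalue in $\mathcal Z$. As $\mathcal Z$ is connected and contains $2$, the resolvent of $P_h$ exists on $\mathcal Z$. It is uniformly bounded and converges strongly to that of $P$. Hence
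\[
P_h^j=\sum_lP_h^j\pi_{l,h}+O(r^j),
\]
where the Riesz projectors $\pi_{l,h}$ of the discs are uniformly bounded and converge strongly to the projectors $\pi_l$ of $P$.

A unit vector $u$ in the range of $\pi_{l,h}$ is the image under $P_h$ of the bounded vector $\frac1{2i\pi}\oint z^{-1}(z-P_h)^{-1}u\,dz$. By \eqref{cpt}, any sequence of such vectors with $h\to0$ has a subsequence converging to a unit vector in the range of $\pi_l$. So for small $h$, $\pi_l$ is injective on the range of $\pi_{l,h}$, which therefore has dimension at most $\mathfrak m$.

The eigenvalues of $P_h$ on $\mathcal C$ are also eigenvalues on $L^2$ modulo constants. Their modulus is thus at most $\varrho_h=e^{-n_hg(h)}$, and $\varrho_h\to e^{-t_0\nu}>r$ by Theorem \ref{thm3}. Triangularizing $P_h$ on the range of each $\pi_{l,h}$, we obtain
\[
\|P_h^j\|_{\mathcal C\to\mathcal C}\leq C(1+j)^{\mathfrak m-1}\varrho_h^j .
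\]
Take $j=\lfloor n/n_h\rfloor$. Since $|T_h^nf(x)-\int f\,d\mu_h|\leq2\|P_h^j\|_{\mathcal C\to\mathcal C}\|f\|_\infty$, the result follows. \qed

\section{Appendix}

The following lemma is in the spirit of the comparison theorems of Markus and Matsaev \cite{MM82}.

\begin{lem}\label{nsa}
Let $A_i$ be self-adjoint operators with $\|A_i\|\leq1$, and let $\beta_i=\|B_i-A_i\|\to0$. Let $a\in\R$ and suppose that $N(A_i,a)\leq n_i$, with $1\leq n_i<\infty$. Then for $f\in C_c(\{\Re z>a\})$,
\begin{equation}\label{a1}
\sum_{z\in\Spec B_i}f(z)=\Tr f(A_i)+o(n_i).
\end{equation}
Moreover, for $a<a'<a''$,
\begin{equation}\label{a2}
N(A_i,a'')-o(n_i)\leq N(B_i,a')\leq n_i+o(n_i).
\end{equation}
\end{lem}

\begin{proof}
We drop the index $i$. The operator $F=(A-a)_+$ has rank at most $n$, and $A-F\leq a$. For $\Re z>a+\beta$, the operator $z-B+F$ thus has an inverse of norm at most $(\Re z-a-\beta)^{-1}$, and
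\[
z-B=\big(1-F(z-B+F)^{-1}\big)(z-B+F).
\]
Let $M_B(z)$ be the restriction of the first factor to the range of $F$. By the Weinstein--Aronszajn formula \cite[IV.6]{Ka}, the spectrum of $B$ in this half-plane consists of isolated eigenvalues, which are the zeros of $\det M_B$ with the same multiplicities. Define $M_A$ in the same way. Then $M_A(z)=(z-A)/(z-a)$ on the range of $F$.

Let $\Omega$ be a bounded open rectangle whose closure lies in $\{\Re z>a\}$. For large $i$, the functions
\[
u_A=n^{-1}\log|\det M_A|,\qquad u_B=n^{-1}\log|\det M_B|
\]
are subharmonic and uniformly bounded above on $\Omega$. On $\Omega$ we have $\|M_A(z)^{-1}\|\leq C/|\Im z|$ and $\|M_B(z)-M_A(z)\|\leq C\beta$. So at each non-real point $u_A$ is bounded below and $u_B-u_A\to0$.

A sequence of subharmonic functions on $\Omega$ which is bounded above, and bounded below at one point, is relatively compact in $L^1_{loc}$ \cite[Theorem 4.1.9]{Ho83}. Hence $u_B-u_A\to0$ in $L^1_{loc}(\Omega)$. Pairing with the Laplacian of $f$ proves \eqref{a1} for smooth $f$.

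All the spectra lie in a fixed disc, so smooth cutoff functions give \eqref{a2}. By the upper bound in \eqref{a2}, \eqref{a1} extends to continuous $f$ by uniform approximation.
\end{proof}

\end{document}
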